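\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}
\newcommand{\lead}{p_\mathrm{lead}}
\newcommand{\edge}{\eta_\mathrm{edge}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Widen Your Rapidity Margin, and Treat the $N^2$ Mass Rule as a Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To be sure that an anti-$k_T$ jet clears a detector edge, leave a rapidity margin of $R+\tanh R\,\ln(m_T/p_T^\mathrm{lead})$ instead of $R$. We prove that this is enough at any multiplicity and cannot be reduced. If some leakage is acceptable, use the fact that for massless constituents the worst-case momentum beyond a margin $D$ falls as $e^{-D/\tanh R}$. Such jets also have a mass ceiling independent of multiplicity, $M<p_T/2$ for $R=0.4$, which caps the errors made by using pseudorapidity or transverse energy. Finally, treat the rule that $N$ constituents made massless lose $N^2m^2$ of squared jet mass as a floor. For a highly boosted unpolarized object, the mean loss is larger by at least a factor $\arcosh(M/Nm)$.
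\end{abstract}
\maketitle

\section{Leave More Than $R$ at the Edge}

An anti-$k_T$ jet \cite{antikt} can reach arbitrarily far from its own axis. Here we find exactly how far it can reach in rapidity, and how much momentum it can carry there.

Gallicchio and Chien \cite{GC} used two-particle jets, expansions and simulation to argue for true rapidity, transverse momentum and massive constituents. We give each of their three recommendations bounds that hold at every multiplicity, with no expansion in angles or masses. One piece of their advice has to change. They take $R$ as the largest distance from the axis, and so propose the containment cut $|y_J|<\edge-R$.

Three massless particles at the same azimuth defeat that cut. Take $R=0.4$ and $(p_T,y)=(100,0)$, $(1,0.35)$, $(100,-0.38)$. The first two merge, and then the third drags the axis to $y=-0.187$. The soft particle ends up $1.34R$ away. This effect of two hard particles was already described in Ref.~\cite{antikt}, and the resulting areas were studied in Ref.~\cite{SZ}. We know of no earlier bound for a general jet.

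A \emph{cluster} is a constituent or a 4-vector sum formed by the algorithm. Write $p_a>0$ for the transverse momentum of cluster $a$ and $T_a=\sqrt{M_a^2+p_a^2}$ for its transverse mass, so that $E\pm p_z=Te^{\pm y}$. For clusters separated by $\delta$ in rapidity and $\varphi$ in azimuth, the distances are \cite{antikt,fastjet}
\begin{equation}
d_{ab}=\frac{\delta^2+\varphi^2}{R^2\max(p_a,p_b)^2}\,,\qquad d_a=\frac1{p_a^2}\,.
\end{equation}
Each step picks the smallest distance, with ties broken arbitrarily. If it is $d_{ab}$, the two 4-vectors are added. If it is $d_a$, then $a$ leaves the list as a jet. We take $0<R\le1.3$ and write $\tau=\tanh R$.

\subsection{How Far One Merge Moves the Axis}

When $a$ and $b$ merge into $c$,
\begin{equation}
d_{ab}\le 1/p_e^2\quad\text{for every cluster $e$ on the list.}
\label{beam}
\end{equation}
In particular $\delta^2+\varphi^2\le R^2$. Adding the 4-vectors gives
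\begin{align}
T_c^2&=T_a^2+T_b^2+2T_aT_b\cosh\delta\,,\nonumber\\
p_c^2&=p_a^2+p_b^2+2p_ap_b\cos\varphi\,.
\label{add}
\end{align}
So $T_c\ge T_a+T_b$ and $p_c\ge\max(p_a,p_b)$. The rapidity $y_c$ lies between $y_a$ and $y_b$.

In the frame where $y_b=0$, conservation of $p_z$ reads $T_c\sinh|y_c-y_b|=T_a\sinh|\delta|$. Convexity of $\sinh$ gives $|y_c-y_b|\ge|\delta|T_a/T_c$, and therefore
\begin{equation}
|y_c-y_a|\le|\delta|\,(1-T_a/T_c)\,.
\label{pull1}
\end{equation}
For a second bound, add $b$ gradually. Let $a+\lambda b$ have transverse mass $T_\lambda$ and rapidity $y_\lambda$, and set $\delta_\lambda=y_b-y_\lambda$. Differentiating $T_\lambda e^{\pm y_\lambda}$ gives
\begin{equation}
\frac{dT_\lambda}{d\lambda}=T_b\cosh\delta_\lambda\,,\qquad
T_\lambda\frac{dy_\lambda}{d\lambda}=T_b\sinh\delta_\lambda\,.
\label{flow}
\end{equation}
Since $|\delta_\lambda|\le R$, we have $|dy|\le\tau\,d\ln T$, so
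\begin{equation}
|y_c-y_a|\le\tau\ln(T_c/T_a)\,.
\label{pull2}
\end{equation}
Both bounds hold for any pair with $|\delta|\le R$, whether or not the algorithm merges it.

\subsection{The Safe Margin}

\result{1} \emph{Let $\lead$ be the largest constituent $p_T$ in a jet $J$. Every constituent $k$, massive or massless, obeys}
\begin{equation}
|y_k-y_J|<R+\tanh R\;\ln\frac{T_J}{\lead}\,.
\label{margin}
\end{equation}
\emph{For every ratio $T_J/\lead>1$, no smaller bound is valid.}
\medskip

Put $Q=\lead$. While $J$ is being built, the cluster holding the leading constituent is on the list and has $p_T\ge Q$. By Eq.~(\ref{beam}), every merge inside $J$ then has
\[
|\delta|\le R\max(p_a,p_b)/Q\le RT_c/Q\,.
\]
Define
\[
G(T)=\begin{cases}RT/Q\,,&T\le Q\,,\\ R+\tau\ln(T/Q)\,,&T\ge Q\,.\end{cases}
\]
Each merge satisfies $|y_c-y_a|\le G(T_c)-G(T_a)$:
\begin{itemize}
\item If $T_c\le Q$, use Eq.~(\ref{pull1}) with $|\delta|\le RT_c/Q$.
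\item If $T_a\ge Q$, use Eq.~(\ref{pull2}).
\item Otherwise, first add the fraction of $b$ that makes $T_\lambda=Q$. By Eq.~(\ref{pull1}) the axis moves at most $R(1-T_a/Q)$. By Eq.~(\ref{pull2}) the rest of $b$ moves it at most $\tau\ln(T_c/Q)$.
\end{itemize}
Summing over the merges that lead from $k$ to $J$ gives $|y_k-y_J|\le G(T_J)-G(T_k)$, which proves Eq.~(\ref{margin}).

For massless constituents, the containment cut is therefore
\begin{equation}
|y_J|\le\edge-R-\tau\ln(T_J/\lead)\,.
\end{equation}
With $R=0.4$ and $T_J/\lead=5$, the margin is $1.01$. Massive constituents need more room, because the detector edge is at fixed $\eta$. From $\sinh\eta=(T/p)\sinh y$,
\begin{equation}
0\le|\eta|-|y|\le\ln(T/p)\,,
\label{eta}
\end{equation}
so it is enough to add $\max_k\ln(T_k/p_k)$ to the margin.

\subsection{A Jet That Uses the Whole Margin}

To saturate Eq.~(\ref{margin}), we lay a trail of soft particles that leads the axis away from a hard seed. The trail is staggered in azimuth so that it does not cluster with itself.

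Fix $0<r_0<r<R$ and $W>0$. Let $w=W/n$ with $n$ large, and take all particles massless. The seed has $p_T=1$ at $(y,\phi)=(0,0)$. A marker has $p_T=w$ at $(r_0,0)$. Call their sum $c_0$. For $k=1,\dots,n$, put a particle with $p_T=w$ at
\[
y_k=y(c_{k-1})-r\,,\qquad \phi_k=(k\bmod\ell)\,Rw\,,
\]
and let $c_k$ be its sum with $c_{k-1}$. Rapidities and transverse masses do not depend on the azimuths, so the integer $\ell$ can be chosen afterwards.

Each addition raises $T$ by at most $w\cosh R$. Hence
\[
\tanh(y_k-y_{k+1})=\frac{w\sinh r}{T(c_{k-1})+w\cosh r}\ge\beta w\,,
\]
where $\beta=\sinh r/(1+2W\cosh R)$. Choose $\ell\ge R/\beta$, independent of $n$.

\emph{Soft pairs wait.} Two trail particles either differ by at least $Rw$ in azimuth, or are at least $\ell$ steps apart and differ by at least $Rw$ in rapidity. The marker is farther still from all of them. So every distance involving only soft particles is at least 1.

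\emph{The core absorbs them in order.} For large $n$ the seed's nearest neighbor is the marker. After that, the squared separation of $c_{k-1}$ from particle $k$ is at most $r^2+(\ell Rw)^2$. From any later particle it is at least $(r+\beta w)^2$. For large $n$ the first is below both the second and $R^2$. Its anti-$k_T$ distance is then below $1/p(c_{k-1})^2\le1$ and is the smallest on the list.

The algorithm thus builds the single jet $J=c_n$. Each trail step changes $T$ by $w\cosh r$ and $y$ by $-w\sinh r/T$, up to $O(w^2)$. As $n\to\infty$,
\begin{gather}
T_J\to1+W\cosh r\,,\qquad p_J\to1+W\,,\nonumber\\
y_J\to-\tanh r\,\ln T_J\,.
\label{trail}
\end{gather}
The marker ends up $r_0+\tanh r\ln T_J$ from the axis. Sending $r_0,r\to R$, with $W$ adjusted to give the desired $T_J$, completes Result 1.

\subsection{One Partner in Every Merge Is Compact}

The position of the outermost particle is not infrared safe. To bound the momentum far from the axis, we need more about the order of the merges. Call a cluster $B$ \emph{compact} if every merge that built it had $d_{ab}\le1/p_B^2$. A single particle is compact.

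\emph{Whenever two clusters merge, at least one of them is compact.}

Suppose neither is a single particle. Let $B$ be the one completed first and $A$ the other. Take any merge inside $B$, at step $t_0$, and let $t_1$ be the next merge inside $A$. The two clusters joined at $t_1$ were already on the list at $t_0$, so $d(t_0)\le d(t_1)$. If $B$ is unfinished at $t_1$, let $t_2$ be the next merge inside $B$. For the same reason $d(t_1)\le d(t_2)$.

Continuing in this way, we reach a merge inside $A$ at which the finished $B$ is on the list. By Eq.~(\ref{beam}) it has $d\le1/p_B^2$. Hence $d(t_0)\le1/p_B^2$, as claimed. (The underlying fact, that a merge changes only the distances to the new cluster, is also exploited in centroid-linkage algorithms \cite{centroid}.)

From here until the last section, constituents are massless. Fix a rapidity $Y$, and let $L_c\le T_c$ be the scalar $p_T$ sum of the constituents of $c$ with $y\ge Y$. Define
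\begin{equation}
\kappa=\sqrt{1+g}\,,\qquad g=\frac{2(\cosh R-1)}{4\cos R-1}\,.
\end{equation}
A compact cluster is light and narrow:
\begin{gather}
T_B\le\kappa\,p_B\,,\label{light}\\
L_B\le T_B\max\!\left(0,\,1-\frac{Y-y_B}{\kappa R}\right).\label{narrow}
\end{gather}

\emph{Light:} Every merge obeys
\begin{equation}
\cos\varphi\ge\cos R\,\cosh\delta\,,
\label{cos}
\end{equation}
because $\int_{|\varphi|}^R\tan t\,dt\ge(R^2-\varphi^2)/2\ge\delta^2/2\ge\ln\cosh\delta$.
Use units with $p_B=1$. We show by induction that $M_c^2\le gp_c^4$ for each cluster $c$ in the history of $B$. This is true for single particles.

For a merge, let $\sigma=p_a^2+p_b^2$. The hypothesis gives $T_aT_b\le p_ap_b(1+g\sigma/2)$, so by Eq.~(\ref{add})
\begin{align*}
M_c^2&\le g(p_a^4+p_b^4)\\
&\quad+2p_ap_b\left[(1+g\sigma/2)\cosh\delta-\cos\varphi\right],\\
p_c^4&\ge p_a^4+p_b^4+4p_ap_b\,\sigma\cos\varphi\,.
\end{align*}
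It is therefore enough that
\[
\cosh\delta-\cos\varphi\le g\sigma\left(2\cos\varphi-\tfrac12\cosh\delta\right).
\]
The left side is at most $\cosh\sqrt{\delta^2+\varphi^2}-1$. Compactness gives $\delta^2+\varphi^2\le R^2\min(1,\sigma)$, so this is at most $\sigma(\cosh R-1)$. By Eq.~(\ref{cos}), the right side is at least $g\sigma(2\cos R-\frac12)=\sigma(\cosh R-1)$. Taking $c=B$ proves Eq.~(\ref{light}).

\emph{Narrow:} In the same units, merges inside $B$ have $|\delta|\le RT_c$. Equation~(\ref{pull1}) then gives $|y_c-y_a|\le R(T_c-T_a)$. We show by induction that
\[
Y-y_c\le R\,(T_c-L_c)\quad\text{whenever }L_c>0\,.
\]
This is true for single particles. If only $L_a$ is nonzero, add the bound on $|y_c-y_a|$ to the hypothesis for $a$. If both $L_a$ and $L_b$ are nonzero, use $y_c\ge\min(y_a,y_b)$ and $T_c-L_c\ge(T_a-L_a)+(T_b-L_b)$. Taking $c=B$ and using $T_B\le\kappa$ proves Eq.~(\ref{narrow}).

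\subsection{Leakage Falls Exponentially}

\result{2} \emph{For massless constituents and any $D>0$,}
\begin{equation}
\sum_{y_k\ge y_J+D}p_k\le C\,T_J\,e^{-D/\tau},\quad
C=\tfrac12e^{(\kappa+1)R/\tau-1}.
\label{leak}
\end{equation}
\emph{At no $D$ can $C$ be replaced by a number below 1.}
\medskip

The exponent is therefore exact. The prefactor is $C=1.56$ for $R=0.4$ and tends to $e/2$ at small $R$. The same bound holds on the other side of the jet.

The second statement follows from Eq.~(\ref{trail}) as $r\to R$. The seed sits at $D=\tanh r\ln T_J$ and carries $1/T_J=e^{-D/\tanh r}$ of the transverse mass.

For the first, we show by induction that every cluster has $L_c\le CT_ce^{-(Y-y_c)/\tau}$. Single particles do, since $C>1$. Now let $c=A+B$ with $B$ compact. Add $B$ gradually, and define
\begin{align*}
F(\lambda)&=CT_\lambda e^{-(Y-y_\lambda)/\tau}-L_A-\lambda L_B\,,\\
u&=Y-y_\lambda-(\kappa-1)R\,,\\
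x&=R+\delta_\lambda\in[0,2R]\,.
\end{align*}
The first term of $F$ equals $C_0T_\lambda e^{-u/\tau}$, where $C_0=\frac12e^{2R/\tau-1}\ge e/2$. We know $F(0)\ge0$. Also $F\ge0$ wherever $u\le0$, because $L_A+\lambda L_B\le T_\lambda$. So $F(1)\ge0$ will follow if $F'\ge0$ wherever $u>0$.

Equations~(\ref{flow}) and (\ref{narrow}) give
\[
\frac{F'}{T_B}\ge C_0\,e^{-u/\tau}\frac{\sinh x}{\sinh R}-\frac{\max(0,x-u)}{\kappa R}\,.
\]
Since $\kappa\ge1$, it remains to check that for $0<u<x\le2R$,
\[
(x-u)\,e^{u/\tau}\sinh R\le C_0R\sinh x\,.
\]
If $x\le\tau$, then $(x-u)e^{u/\tau}\le x\le\sinh x$, and $\sinh R\le eR/2$ for $R\le1.3$. If $x\ge\tau$, use $(x-u)e^{u/\tau}\le\tau e^{x/\tau-1}$. The function $e^{x/\tau}/\sinh x$ is log-convex, so only the endpoints matter. We have just checked $x=\tau$, and at $x=2R$ the condition is $\tau\le R\cosh R$. This proves Result 2.

To keep the momentum past an edge below $fT_J$, a margin of $\tau\ln(C/f)$ is sufficient and $\tau\ln(1/f)$ is necessary. This cut involves only $y_J$, so it is infrared and collinear safe. For $R=0.4$ and $f=10\%$, the required margin is between $0.87$ and $1.05$. A margin of just $R$ can leave more than a third of $T_J$ outside, in a single particle.

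\section{Cap the Errors from $\eta$ and $E_T$}

Both errors grow with $M/p_T$, so we need to know how heavy a jet can be. At small $R$, the largest value of $\rho=M^2/(p_TR)^2$ is $1/4$ for two particles. Marzani, Schunk and Soyez found $25/64$ for three \cite{MSS}. The endpoint stays finite at all multiplicities, even though the jet's extent does not.

\result{3} \emph{Over all anti-$k_T$ jets with massless constituents,}
\begin{equation}
\cosh R\le\sup\frac{T_J}{p_J}\le K\equiv\frac{\kappa}{\cos R}\,.
\label{ceiling}
\end{equation}
\emph{At small $R$ this says $1\le\sup\rho\le4/3+O(R^2)$.}
\medskip

The lower bound is Eq.~(\ref{trail}) with $W\to\infty$ and $r\to R$. The upper bound is another induction. Let $c=A+B$, with $B$ compact and $T_A\le Kp_A$. Equations~(\ref{add}), (\ref{light}) and (\ref{cos}) give
\[
T_c^2\le K^2\left(p_A^2+p_B^2+2p_Ap_B\cos R\cosh\delta\right)\le K^2p_c^2\,.
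\]

For $R=0.4$, $K^2=1.24996$, so no such jet has a mass as large as $p_T/2$. The trail jets approach $M/p_T=\sinh R=0.41$.

The ratio $E_T/p_T=E/|\vec p\,|$ is at most $T_J/p_J$, with equality at $y_J=0$. The upper bound in Eq.~(\ref{eta}) is approached at large $|y_J|$. Clustering is invariant under boosts along the beam, so Eq.~(\ref{ceiling}) brackets both worst cases. For $R=0.4$,
\begin{align}
1.081&<\sup E_T/p_T<1.119\,,\nonumber\\
0.077&<\sup\left(|\eta_J|-|y_J|\right)<0.112\,.
\end{align}

\subsection{The Centroid at Any Multiplicity}

For two constituents, Ref.~\cite{GC} found that $y_J$ and the $p_T$-weighted centroid first differ at third order in the separation. We can now show that they differ by $O(R^3)$, uniformly in the multiplicity.

Let $v_k=y_k-y_J$ and $S=\sum_kp_k\ge p_J$. Since $\sum_kp_k\sinh v_k=0$,
\[
y_J-\eta_\mathrm{centroid}=\frac1S\sum_kp_k(\sinh v_k-v_k)\,.
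\]
The two sides of the jet contribute to the sum with opposite signs. By Result 2, each contributes at most $CT_J\int_0^\infty(\cosh t-1)e^{-t/\tau}dt$ in magnitude. With Result 3,
\begin{equation}
|y_J-\eta_\mathrm{centroid}|\le CK\frac{\tau^3}{1-\tau^2}=\frac e2R^3+O(R^5)\,.
\end{equation}
By contrast, $|\eta_J-y_J|$ can approach $\ln\cosh R\approx R^2/2$.

\section{Treat $N^2m^2$ as a Floor}

Now give the constituents masses $m_i$, with sum $\mu>0$. Keep the set of constituents fixed and replace each $E_i$ by $|\vec p_i|$. The squared jet mass drops by an amount $\Delta M^2$, which Ref.~\cite{GC} estimates as $N^2m^2$ for $N$ equal masses.

Salam and Wicke \cite{SW} showed that this kind of shift is governed by $\sum_im_i^2/E_i$ and derived its scaling with the hard scale. Mateu, Stewart and Thaler \cite{MST} gave it an operator definition. Those are leading-power results for dijet event shapes, and they need nonperturbative input. The bounds below need only $M$, $\mu$ and the boost.

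Let $E$ be the jet energy and $\varepsilon=\sum_i(E_i-|\vec p_i|)$. The total 3-momentum $\vec P$ is unchanged, so
\begin{align}
\Delta M^2&=\varepsilon\,(2E-\varepsilon)\nonumber\\
&=\sum_i(E_i-|\vec p_i|)\sum_j(E_j+|\vec p_j|)\ \ge\ \mu^2
\label{floor}
\end{align}
by Cauchy--Schwarz. Equality requires every constituent to have the same speed. Thus $N^2m^2$ is the \emph{smallest} possible loss.

A back-to-back pair shows how much larger the loss can be. Boosted perpendicular to its axis, it loses $4m^2$. Boosted along its axis until both particles move forward, it loses all of $M^2$. Averaging over orientations raises the floor by a logarithm.

\result{4} \emph{Let a system of mass $M>\mu$ have energy $E=M\cosh\xi$, with $\xi>0$, and a uniformly random orientation in its rest frame. Define}
\begin{equation}
h(\cosh\chi)=\frac1{2\sinh\xi\sinh\chi}\int_{|\xi-\chi|}^{\xi+\chi}\!e^{-t}\sinh t\,dt\,.
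\label{h}
\end{equation}
\emph{Then, whatever the rest-frame momenta,}
\begin{equation}
e^\xi\,h(M/\mu)\le\frac{\langle\Delta M^2\rangle}{M\mu}\le1+e^{-2\xi}\,.
\label{finite}
\end{equation}
\emph{In the limit $\xi\to\infty$ this becomes}
\begin{equation}
\mu^2\,\frac{\arcosh(M/\mu)}{\sqrt{1-\mu^2/M^2}}\le\langle\Delta M^2\rangle\le M\mu\,,
\label{boosted}
\end{equation}
\emph{and both ends are attained.}
\medskip

Massless particles do not contribute to $\varepsilon$. A massive one has rest-frame energy $m_i\gamma_i=m_i\cosh\chi_i$. As in any unpolarized decay (see e.g.\ Ref.~\cite{AFK}), its lab energy $m_i\cosh t$ is uniformly distributed, here between $t=|\xi-\chi_i|$ and $t=\xi+\chi_i$. Since $E_i-|\vec p_i|=m_ie^{-t}$,
\begin{equation}
\langle\varepsilon\rangle=\sum_im_i\,h(\gamma_i)\,.
\end{equation}

The function $h$ is convex in $\gamma=\cosh\chi$. For $\chi<\xi$,
\[
2\sinh\xi\;h=\frac{\chi}{\sinh\chi}-e^{-2\xi}\gamma\,,
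\]
and $\chi/\sinh\chi=\int_0^\infty dt/(t^2+2\gamma t+1)$ is convex in $\gamma$. For $\chi>\xi$, write $s=\sinh\chi$ and $b=\frac12\sinh2\xi$. Then
\begin{align*}
2\sinh\xi\;h&=(\xi-b)/s+2b(\gamma-s)\,,\\
2\sinh\xi\;h''&=\left[\xi(2s^2+3)-3b\right]/s^5\,.
\end{align*}
With $z=2\xi$, the bracket is at least $\frac12[z(\cosh z+2)-3\sinh z]$, whose Taylor coefficients are all nonnegative. The two pieces join with a continuous derivative, because the integrand of Eq.~(\ref{h}) vanishes at $t=0$.

Since $h$ is convex, positive and zero at infinity, it decreases from $h(1)=e^{-\xi}$. Jensen's inequality and $\sum_im_i\gamma_i\le M$ now give
\begin{equation}
\mu\,h(M/\mu)\le\langle\varepsilon\rangle\le\mu\,e^{-\xi}\,.
\label{eps}
\end{equation}
The triangle inequality gives $\varepsilon\le E-|\vec P|$, so Eq.~(\ref{floor}) implies $Me^\xi\varepsilon\le\Delta M^2\le2E\varepsilon$. Together with Eq.~(\ref{eps}), this proves Eq.~(\ref{finite}).

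As $\xi\to\infty$, $2E/(Me^\xi)\to1$ and $e^\xi h\to\chi/\sinh\chi$. Hence
\begin{equation}
\langle\Delta M^2\rangle\to M\sum_i\frac{m_i\chi_i}{\sinh\chi_i}\,,
\end{equation}
and Eq.~(\ref{boosted}) follows. Its lower end is attained when all particles are massive and share one rest-frame speed. Its upper end is attained when the hadrons are at rest and two photons carry the remaining energy. The loss can therefore scale as $N^2m^2\ln(2M/Nm)$ or as $NmM$, so multiplicity alone does not determine it.

For illustration, take the top-jet numbers of Ref.~\cite{GC} literally: 100 constituents of mass $0.33$\,GeV, with $M=173$\,GeV. The $N^2$ rule gives a mass loss of $3.1$\,GeV. The true loss is at least $\Delta M^2/2M$. For a random orientation, its mean is therefore above $5.6$\,GeV at $|\vec P|=3M$, and above $7.5$\,GeV in the limit of large boost. In a real top jet, polarization and the jet boundary bias the orientation, so these numbers are not a calibration. Equation~(\ref{floor}) holds regardless.

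\medskip

All four results are kinematic guarantees, and none says how often real jets come close to them. Result 1 and Eq.~(\ref{boosted}) cannot be improved. The best constants in Results 2 and 3 remain open within the ranges given.

\end{document}
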